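# A short proof of hypi-convergence of the empirical copula process, for every copula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bücher, Segers and Volgushev proved that the empirical copula process converges weakly in the hypi-semimetric if the partial derivatives of the copula exist and are continuous almost everywhere. We give a short, self-contained proof. It never uses continuity of the derivatives, so it applies to every copula and answers a question left open in their paper. We also give short proofs of their two other limit theorems, on tail dependence functions and on regression residuals.

## 1. Background and result

### Hypi-convergence

Let $T$ be a locally compact separable metric space. For a locally bounded $f:T\to\mathbb R$, put
$$f_\wedge(u)=\sup_{\varepsilon>0}\inf_{B(u,\varepsilon)}f,\qquad f_\vee(u)=\inf_{\varepsilon>0}\sup_{B(u,\varepsilon)}f .$$
The closures of $\operatorname{epi}f=\{(u,y):y\ge f(u)\}$ and $\operatorname{hypo}f=\{(u,y):y\le f(u)\}$ are $\operatorname{epi}f_\wedge$ and $\operatorname{hypo}f_\vee$.

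Sets $A_n$ converge to $A$ in the Painlevé–Kuratowski sense if $\operatorname{dist}(p,A_n)\to0$ for all $p\in A$, and every subsequential limit of points $p_n\in A_n$ lies in $A$. Following [BSV], $f_n$ *hypi-converges* to $f$ if
$$\operatorname{epi}f_n\to\operatorname{epi}f_\wedge\quad\text{and}\quad\operatorname{hypo}f_n\to\operatorname{hypo}f_\vee .$$
This convergence comes from a semimetric. Identifying functions at distance zero gives a metric space, which we call $\mathcal H(T)$. The symbol $\rightsquigarrow$ denotes weak convergence in the sense of [VW].

### The known theorem

Let $(X_i)$ be a strictly stationary sequence in $\mathbb R^d$ with continuous margins $F_1,\dots,F_d$ and copula $C$. Put $U_{ij}=F_j(X_{ij})$. Let $F_n$ and $G_n$ be the empirical distribution functions of the $X_i$ and of the $U_i$, $i\le n$. The marginal quantiles $F_{nj}^-(p)$ and $G_{nj}^-(p)$ are the order statistics of rank $\max(1,\lceil np\rceil)$. Define
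$$C_n(u)=F_n\big(F_{n1}^-(u_1),\dots,F_{nd}^-(u_d)\big),\qquad \mathbb C_n=\sqrt n\,(C_n-C).$$
Consider two conditions.

* **(W)** $\alpha_n=\sqrt n(G_n-C)\rightsquigarrow\alpha$ in $(\ell^\infty([0,1]^d),\|\cdot\|_\infty)$, and $\alpha$ has continuous paths almost surely.
* **(S)** The partial derivatives $\dot C_j$ exist and are continuous on a set $S\subset[0,1]^d$ of Lebesgue measure one.

Write $\alpha_j(s)=\alpha(1,\dots,1,s,1,\dots,1)$, with $s$ in position $j$, and define $\alpha_{nj}$ likewise. The main theorem of [BSV] is the following.

**Theorem A** ([BSV, Theorem 4.5]). *Under (W) and (S), $\mathbb C_n\rightsquigarrow\mathbb C$ in $\mathcal H([0,1]^d)$, where*
$$\mathbb C(u)=\alpha(u)+\sup_{\varepsilon>0}\,\inf\Big\{-\sum_{j=1}^d\dot C_j(v)\alpha_j(v_j):v\in S,\ |v-u|<\varepsilon\Big\}.$$

Convergence in the supremum norm, under stronger smoothness, is due to Rüschendorf [Rü], Fermanian, Radulović and Wegkamp [FRW], Segers [Se], and Bücher and Volgushev [BV], among others. It can fail under (S). Later work quotes Theorem A with condition (S) [RWZ], or applies the machinery of [BSV] to other processes [ZH]. I know of no proof of Theorem A other than the original one.

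### What is new

Let $g$ be defined on a dense set $D\subset T$ and bounded near every point of $T$. Extend it to $T$ by
$$g^D(u)=g(u)\quad(u\in D),\qquad g^D(u)=\liminf_{D\ni v\to u}g(v)\quad(u\notin D).$$

Every copula is Lipschitz, hence differentiable almost everywhere by Rademacher's theorem. So a set $D$ as in the next statement always exists.

**Theorem 1.** *Assume (W) only. Let $D\subset(0,1)^d$ be any set of measure one at whose points $C$ is differentiable. Then $\mathbb C_n\rightsquigarrow g^D$ in $\mathcal H([0,1]^d)$, where*
$$g(v)=\alpha(v)-\sum_{j=1}^d\dot C_j(v)\alpha_j(v_j).$$

**Theorem 1 contains Theorem A.** Under (S), choose $D\subset S$. Then $g$ is continuous on $S$, and
$$g^D(u)=\sup_{\varepsilon>0}\,\inf\{g(v):v\in S,\ |v-u|<\varepsilon\}\quad\text{for every }u.\tag{1}$$
Indeed, for $u\in D$ both sides equal $g(u)$. For $u\notin D$, continuity and density let us replace $S$ by $D$ in the infimum, which gives the definition of $g^D(u)$. Since $\alpha$ is continuous, the right side of (1) is exactly $\mathbb C(u)$.

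The contribution of this paper is the short proof in Section 2, together with the removal of (S) that it gives. No lemma of [BSV] is used. Apart from Rademacher's theorem, which only supplies the set $D$, we cite one standard result.

**Extended continuous mapping theorem** ([VW, Theorem 1.11.1]). *Let $Z_n\rightsquigarrow Z$ in a metric space, where $Z_n$ has values in $\mathbb D_n$ and $Z$ is Borel with values in a separable set $\mathbb D_0$. Let $\Gamma_n$ on $\mathbb D_n$ and $\Gamma$ on $\mathbb D_0$ be maps into another metric space, with $\Gamma$ continuous. If $\Gamma_n(z_n)\to\Gamma(z)$ whenever $\mathbb D_n\ni z_n\to z\in\mathbb D_0$, then $\Gamma_n(Z_n)\rightsquigarrow\Gamma(Z)$.*

## 2. The proof

Hypi-convergence asks that $f_n$ reach the values of $f$ and not overshoot them. The first will follow from the definition of the derivative, and the second from the mean value theorem.

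**Lemma 1.** *Let $f_n,f$ be locally bounded on $T$, with $f=g^D$ for a dense set $D$. Then $f_n$ hypi-converges to $f$ provided that*

* (a) *$f_n(v)\to f(v)$ for every $v\in D$;*
* (b) *$f_\wedge(u)\le\liminf f_n(u_n)\le\limsup f_n(u_n)\le f_\vee(u)$ whenever $u_n\to u$.*

*Proof.* The set $\{p:\operatorname{dist}(p,\operatorname{epi}f_n)\to0\}$ is closed. By (a), it contains $(v,f(v)+r)$ for all $v\in D$ and $r\ge0$. By the definition of $g^D$, the graph of $f|_D$ is dense in the graph of $f$. So the set contains the closure of $\operatorname{epi}f$, which is $\operatorname{epi}f_\wedge$. By (b), every subsequential limit of points of $\operatorname{epi}f_n$ lies in $\operatorname{epi}f_\wedge$. The same argument with $r\le 0$ applies to hypographs. ∎

In the next two statements, $T\subset\mathbb R^d$ is closed and convex with nonempty interior, and $\phi:T\to\mathbb R$ is $K$-Lipschitz. The set $D$ consists of interior points at which $\phi$ is differentiable, and $T\setminus D$ is Lebesgue null. Thus $D$ is dense and $|\nabla\phi|\le K$ on $D$.

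**Lemma 2.** *Let $B$ be the intersection of $T$ with an open ball centred in $T$. For all $x,y\in B$,*
$$\inf_{v\in B\cap D}\nabla\phi(v)\cdot(y-x)\ \le\ \phi(y)-\phi(x)\ \le\ \sup_{v\in B\cap D}\nabla\phi(v)\cdot(y-x).$$

*Proof.* Call the supremum $M$. Let $V$ be uniform on $B$, let $0<\delta<1$, and put
$$Z_s=(1-\delta)\big(x+s(y-x)\big)+\delta V,\qquad m(s)=E\,\phi(Z_s),\qquad 0\le s\le1.$$
For each $s$, the point $Z_s$ lies in $B$ and has a density, so $Z_s\in B\cap D$ almost surely. The difference quotients of $s\mapsto\phi(Z_s)$ are bounded by $K|y-x|$. By dominated convergence, $m$ is therefore differentiable at *every* $s$, with
$$m'(s)=(1-\delta)\,E[\nabla\phi(Z_s)\cdot(y-x)]\le(1-\delta)M.$$
The ordinary mean value theorem gives $m(1)-m(0)\le(1-\delta)M$. Let $\delta\to0$. For the lower bound, exchange $x$ and $y$. ∎

**Proposition 3.** *Let $a_n:T\to\mathbb R$ and $b_n:T\to\mathbb R^d$ be locally bounded and converge locally uniformly to continuous functions $a$ and $b$. Let $0<t_n\to0$, with $u+t_nb_n(u)\in T$ for all $u\in T$. Then*
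$$f_n(u)=a_n(u)+\frac{\phi(u+t_nb_n(u))-\phi(u)}{t_n}$$
*hypi-converges to $f=(a+\nabla\phi\cdot b)^D$.*

*Proof.* We apply Lemma 1. Condition (a) holds because $\phi$ is differentiable at each $v\in D$.

For (b), let $u_n\to u$, and let $B$ be the intersection of $T$ with an open ball centred at $u$. For large $n$, both $u_n$ and $u_n+t_nb_n(u_n)$ lie in $B$. Lemma 2 gives
$$\begin{aligned}f_n(u_n)&\le\sup_{v\in B\cap D}\big\{a_n(u_n)+\nabla\phi(v)\cdot b_n(u_n)\big\}\\&\le\sup_Bf+\sup_{v\in B}\big\{|a_n(u_n)-a(v)|+K|b_n(u_n)-b(v)|\big\}.\end{aligned}$$
Let $n\to\infty$ and then shrink $B$ to $u$. The last term vanishes by continuity of $a$ and $b$, so $\limsup f_n(u_n)\le f_\vee(u)$. The lower bound in Lemma 2 gives $\liminf f_n(u_n)\ge f_\wedge(u)$ in the same way. ∎

**Proof of Theorem 1.** What remains is the standard reduction used also for smooth copulas. Put
$$t_n=n^{-1/2},\qquad Q_n(u)=\big(G_{nj}^-(u_j)\big)_{j\le d}.$$
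Almost surely, every $U_i$ lies in $(0,1)^d$ and no $X_{ij}$ lies in a nondegenerate interval on which $F_j$ is constant. Discard the exceptional event. The $X_i$ and the $U_i$ are then ordered alike in each coordinate, so $C_n=G_n\circ Q_n$. That is,
$$\mathbb C_n(u)=\alpha_n(Q_n(u))+\frac{C(Q_n(u))-C(u)}{t_n}.\tag{2}$$

In particular, $\mathbb C_n$ is a function of $\alpha_n$. The map $\alpha\mapsto g^D$ on continuous functions is Lipschitz for the supremum norm. It is therefore continuous into $\mathcal H([0,1]^d)$, since uniform convergence implies hypi-convergence (Lemma 1 with $D=T$). By the extended continuous mapping theorem, we may thus treat $\alpha_n$ as a deterministic sequence converging uniformly to a continuous $\alpha$.

For $p\in[0,1]$, the quantile $q=G_{nj}^-(p)$ satisfies $G_{nj}(q-)\le p\le G_{nj}(q)$. Since $G_{nj}(s)=s+t_n\alpha_{nj}(s)$, this says
$$\alpha_{nj}(q-)\le\frac{p-q}{t_n}\le\alpha_{nj}(q).$$
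Both outer terms are within $\|\alpha_n-\alpha\|_\infty$ of $\alpha_j(q)$. Hence $q-p\to0$ uniformly in $p$. By uniform continuity of $\alpha$, it follows that, uniformly in $u$,
$$a_n(u):=\alpha_n(Q_n(u))\to\alpha(u),\qquad b_n(u):=\frac{Q_n(u)-u}{t_n}\to-\big(\alpha_j(u_j)\big)_{j\le d}.$$
Proposition 3 with $\phi=C$ shows that (2) hypi-converges to $g^D$. ∎

This completes the proof of Theorem 1, and so of Theorem A.

## 3. Comparison, credit and consequences

**What has been removed.** The original proof has three components that are absent here.

1. It moves both endpoints of each segment so that the new segment meets the complement of $S$ in a null set. This takes a slicing lemma for cylinders, integration along the new segment, and control of the resulting errors [BSV, Lemma C.4 and Proposition C.2]. In Lemma 2, averaging makes the function differentiable everywhere, and no segment has to be selected.
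2. It shows that the bounds are attained through a theory of semicontinuous extensions of *continuous* functions [BSV, A.5–A.7]. Here condition (a) does this job, and it holds by the definition of the derivative. This is why (S) disappears.
3. It treats the two terms of (2) separately and recombines them by a calculus of hulls and sums [BSV, A.1–A.4]. Here one inequality handles both terms.

**What is borrowed.** The decomposition (2) and the use of the extended continuous mapping theorem are standard and appear in [BSV]. The quantile estimate is Vervaat's lemma [Ve]. Lemma 1 is a variant of the usual criterion for epi-convergence; compare [BSV, Proposition A.6]. The inequality in Lemma 2 is classical in nonsmooth analysis (compare [Cl, Theorems 2.3.7 and 2.5.1]), and its proof is a form of mollification. Pointwise convergence was used in [EKS] to handle integrals of nonsmooth tail dependence processes.

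**The open problem.** After their Proposition C.2, the authors of [BSV] ask whether some copula is hypi-differentiable but violates (S). Hypi-differentiability (their Condition C.1) means that the difference quotients in Proposition 3 hypi-converge for $\phi=C$, $a_n=0$ and coordinatewise perturbations $b_n$. Hence *every* copula is hypi-differentiable, and any copula violating (S) answers the question.

For completeness, we check the example of such a copula proposed in [BSV]. Let $A\subset[0,1]$ be closed and nowhere dense, with measure $\theta\in(0,1)$. Let $P$ and $R$ be the distribution functions of the uniform laws on $A$ and on its complement, and put
$$C(u,v)=\theta P(u)P(v)+(1-\theta)R(u)R(v).$$
On the dense open set $\{u\notin A\}$ we have $\dot C_1(u,v)=R(v)$. Under (S), this would hold on all of $S$ by continuity. But $\dot C_1(u,v)=P(v)$ for almost every $u\in A$. This would force $P=R$, a contradiction.

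**Convergence in $L^p$.** In the deterministic part of the proof of Theorem 1, the functions (2) are uniformly bounded and converge on $D$. By bounded convergence, the same proof gives $\mathbb C_n\rightsquigarrow g^D$ in $L^p([0,1]^d)$, $1\le p<\infty$, under (W) alone.

## 4. The other two limit theorems of [BSV]

This section is not needed for Theorem 1. In both proofs, the limit is a continuous function of the limiting input for locally uniform convergence, hence also for hypi-convergence. So the extended continuous mapping theorem applies as before.

### Stable tail dependence functions

Let the $X_i$ be i.i.d. with continuous margins, and put $V_{ij}=1-F_j(X_{ij})$. Assume that, for $x\in T=[0,\infty)^d$,
$$L_t(x):=t^{-1}P(V_{1j}\le tx_j\text{ for some }j)\to L(x)\qquad(t\downarrow0).$$
The function $L$ is Lipschitz, convex and homogeneous of degree one, and $L(se_j)=s$ [EKS, Section 2]. Let $S$ be the set of interior points where $L$ is differentiable. By convexity, $S$ has full measure and $\nabla L$ is continuous on it [Ro, Theorem 25.5].

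Let $R_i^j$ be the rank of $X_{ij}$ among $X_{1j},\dots,X_{nj}$, and set
$$\hat L_n(x)=\frac1k\sum_{i=1}^n\mathbf 1\{R_i^j>n+\tfrac12-kx_j\text{ for some }j\}.$$
Let $W$ be the continuous centred Gaussian process with covariance $L(x)+L(y)-L(x\vee y)$, where $x\vee y$ is the coordinatewise maximum.

**Theorem 2** ([BSV, Theorem 5.1]). *Suppose that $L_t-L=O(t^\rho)$ uniformly on the unit simplex for some $\rho>0$, that $k\to\infty$, and that $k=o(n^{2\rho/(1+2\rho)})$. Then $\sqrt k(\hat L_n-L)$ converges weakly in $\mathcal H(T)$ to*
$$x\mapsto W(x)+\sup_{\varepsilon>0}\,\inf\Big\{-\sum_j\dot L_j(y)W(y_je_j):y\in S,\ |y-x|<\varepsilon\Big\}.$$

*Proof.* Put $t_n=k^{-1/2}$ and
$$H_n(x)=\frac1k\sum_{i=1}^n\mathbf 1\{V_{ij}\le kx_j/n\text{ for some }j\}.$$
The central limit theorem for the tail empirical process with known margins states that $\sqrt k(H_n-L_{k/n})\rightsquigarrow W$ for locally uniform convergence. It needs no smoothness; see [Ei] and [EKS, Section 7].

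With $r=\sum_jx_j>0$ we have $L_t(x)=rL_{tr}(x/r)$. So $L_t-L=O(t^\rho)$ uniformly on bounded sets. Since $\sqrt k(k/n)^\rho\to0$, we obtain $W_n:=\sqrt k(H_n-L)\rightsquigarrow W$.

Almost surely the $V_{ij}$ are positive and have no ties within a coordinate. Put
$$m_n(s)=\#\{i\in\{1,\dots,n\}:i<ks+\tfrac12\},\qquad q_{nj}(s)=\min\{y\ge0:H_n(ye_j)=m_n(s)/k\}.$$
With $Q_n(x)=(q_{nj}(x_j))_{j\le d}$ we have $\hat L_n=H_n\circ Q_n$, that is,
$$\sqrt k(\hat L_n-L)=W_n\circ Q_n+(L\circ Q_n-L)/t_n.$$
This is a function of $W_n$, so we may treat $W_n\to W$ as deterministic locally uniform convergence.

Fix $M$. Since $H_n((M+1)e_j)\to M+1$, for large $n$ we have $q=q_{nj}(s)\le M+1$ for all $s\le M$. Moreover,
$$q+t_nW_n(qe_j)=m_n(s)/k=s+O(t_n^2).$$
Thus $q-s\to0$, and then $(q-s)/t_n\to-W(se_j)$, uniformly in $s\le M$. Apply Proposition 3 with $\phi=L$, $D=S$, $a_n=W_n\circ Q_n$ and $b_n=(Q_n-\mathrm{id})/t_n$. Identify the limit as in (1). ∎

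### Regression residuals

Let $Y_i=X_i'\beta+\varepsilon_i$, where the pairs $(X_i,\varepsilon_i)\in\mathbb R^p\times\mathbb R$ are i.i.d., $X_i$ is independent of $\varepsilon_i$, and $E|X_i|<\infty$. Let $\mathbb G_n$ be the empirical process of these pairs and $\mathbb G$ the corresponding Brownian bridge. Assume the following.

* $\sqrt n(\hat\beta_n-\beta)=\mathbb G_n\psi+o_P(1)$ for a centred, square-integrable, $\mathbb R^p$-valued function $\psi$.
* The error distribution function $F$ has a bounded density $h$, with one-sided limits $h(z\pm)$ everywhere and $h(z)\to0$ as $|z|\to\infty$.

Let $\hat F_n$ be the empirical distribution function of the residuals $Y_i-X_i'\hat\beta_n$. Put $\chi_{z,\delta}(x,e)=\mathbf 1\{e\le z+x'\delta\}$. Below, $E$ integrates only over an independent copy $X$ of $X_1$, and $y^\pm=\max(\pm y,0)$.

**Theorem 3** ([BSV, Theorem 6.1]). *In $\mathcal H([-\infty,\infty])$, $\sqrt n(\hat F_n-F)$ converges weakly to the process that vanishes at $\pm\infty$ and at real $z$ equals*
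$$\mathbb G\chi_{z,0}+h(z+)\,E(X'\mathbb G\psi)^+-h(z-)\,E(X'\mathbb G\psi)^-.$$

(In [BSV] the two expectations are written as integrals of tail probabilities.)

*Proof.* Put $t_n=n^{-1/2}$, $\gamma_n=(\hat\beta_n-\beta)/t_n$ and $a_n(z)=\mathbb G_n\chi_{z,t_n\gamma_n}$. The process $\sqrt n(\hat F_n-F)$ equals
$$f_n(z)=a_n(z)+t_n^{-1}E[F(z+t_nX'\gamma_n)-F(z)].$$
Indicators of half-spaces form a Donsker class, and remain one when the components of $\psi$ are added [VW, Sections 2.5–2.6]. The squared $L^2$ distance between $\chi_{z,\delta}$ and $\chi_{z,0}$ is at most $\|h\|_\infty|\delta|\,E|X|$. Asymptotic equicontinuity therefore gives
$$(a_n,\gamma_n)\rightsquigarrow(\mathbb G\chi_{\cdot,0},\mathbb G\psi).$$
The first component of the limit is a standard Brownian bridge composed with $F$, so it is continuous.

We may thus assume that $a_n\to a$ uniformly, with $a$ continuous, and that $\gamma_n\to\gamma$. Replacing $\gamma_n$ by $\gamma$ in the second term of $f_n$ changes it uniformly by $o(1)$. This does not affect conditions (a) and (b) of Lemma 1, which we verify with $D=[-\infty,\infty]$.

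Write $\xi=X'\gamma$. Dominated convergence gives (a), with $f(\pm\infty)=a(\pm\infty)$ and
$$f(z)=a(z)+h(z+)E\xi^+-h(z-)E\xi^-\qquad(z\in\mathbb R).$$
It also gives $f_n(z_n)\to f(z)$ when $z_n\to z=\pm\infty$, which proves (b) there.

Now let $z_n\to z\in\mathbb R$, and put $l=h(z-)$, $r=h(z+)$ and $s_n=(z_n-z)/t_n$. Near $z$, the density is $l+o(1)$ on the left and $r+o(1)$ on the right. Dominated convergence gives
$$f_n(z_n)=a(z)+l\,E\xi+(r-l)\,c_n+o(1),\qquad c_n=E[(s_n+\xi)^+-s_n^+].$$
Since $\xi\,\mathbf 1\{s>0\}\le(s+\xi)^+-s^+\le\xi^+$, the number $c_n$ lies in the convex hull of $0$, $E\xi$ and $E\xi^+$. Substituting these three values for $c_n$ in the main term yields $f(z-)$, $f(z+)$ and $f(z)$, respectively. All three lie in $[f_\wedge(z),f_\vee(z)]$, which proves (b). ∎
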